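\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.05in]{geometry}
\usepackage[hidelinks]{hyperref}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\Ai}{\operatorname{Ai}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\HS}{\mathrm{HS}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title{Airy Path Integrals for the Kadomtsev--Petviashvili Equation\\ with Rough, Slowly Decaying Data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Quastel and Rodriguez represented solutions of the KP-II equation as path integrals over the Airy line ensemble, for data that are compactly supported, or bounded and exponentially decaying, or five times differentiable. We show that the path integral solves the equation whenever the mean occupation of the data is finite, under a mild condition on their negative part. No smoothness or boundedness is needed, and the positive part may be arbitrarily large below a fixed height. Weighted $L^1$ conditions give any prescribed regularity at positive times, with Lipschitz dependence on the data.

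For the KdV equation, this lowers from $5/2$ to $2$ the order of the moment at $+\infty$ known to give a classical solution. We also prove the restart identity for all bounded data with exponential decay in one direction, which answers a question of Quastel and Rodriguez.
\end{abstract}

\tableofcontents

\section{The representation and the mean occupation}

We study the KP-II equation in the normalization of Quastel and Rodriguez \cite{QR},
\begin{equation}\label{KP}
 \partial_t\phi-\frac12\phi\,\partial_r\phi+\frac1{12}\partial_r^3\phi+\frac14\partial_x^2\partial_r^{-1}\phi=0,\qquad\phi(0,\cdot,\cdot)=V,
\end{equation}
where $\partial_r^{-1}f=-\int_r^\infty f$ is read as an improper integral. The variables of the real function $V$ are called $(y,u)$. Each point $\theta=(t,x,r)$ with $t>0$ determines new coordinates $Y=(s,z)$ on that plane:
\begin{equation}\label{coords}
 y=x+t^{2/3}s,\qquad u=r+t^{1/3}(s^2-z),\qquad\widetilde V(Y)=t^{2/3}V(y,u).
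\end{equation}
Let $\bar{\mathcal A}_1>\bar{\mathcal A}_2>\cdots$ be the stationary Airy line ensemble. The occupation of $V$ and its path integral are
\[
 I_V=I_V^\theta=\sum_{i\ge1}\int_\R\widetilde V\bigl(s,\bar{\mathcal A}_i(s)\bigr)\,ds,\qquad Z_V=\E e^{-I_V},\qquad F_V=\log Z_V,\qquad\phi_V=-2\partial_r^2F_V.
\]
Here $I_V=I_{V_+}-I_{V_-}$, and $I_{V_+}=+\infty$ is allowed. With $\rho(z)=\int_0^\infty\Ai(z+\lambda)^2d\lambda$, the mean occupation of $V\ge0$ is
\begin{equation}\label{mean}
 \E I_V^\theta=\int\widetilde V(Y)\rho(z)\,dY=\int V\varrho_\theta\,dy\,du,\qquad\varrho_\theta=t^{-1/3}\rho(z).
\end{equation}

The existence theorem of \cite[Theorem~1.4]{QR} states that $\phi_V$ solves \eqref{KP} if $V$ is bounded below and one of three conditions holds: $V$ is integrable with compact support; or $|V|\le Me^{-\delta u_+}$; or the derivatives of $V$ up to order five are $O(e^{C|y|-\delta u})$. Algebraic decay is allowed in \cite[Theorem~3.10]{QR}, again with five derivatives. These conditions are much stronger than the finiteness of \eqref{mean}, which is the natural condition for the occupation to be defined. We close this gap.

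\subsection{Main results}

\paragraph{Existence.}
Our assumption on the negative part is that, for every $\varepsilon>0$, there are $W_1,W_2\ge0$ with
\begin{equation}\label{neg}
 V_-\le\varepsilon(\varepsilon y^2-u)_++W_1+W_2,\qquad\sup_{y,k}\int_k^{k+1}W_1(y,u)\,du<\infty,\qquad W_2\in L^2(\R^2).
\end{equation}
It holds, for example, if $V_-\le M(1+u_-)^\nu$ with $\nu<1$, as is assumed in \cite{QR}. The other assumptions involve only
\[
 V^\circ=V_-+V_+\one_{\{u\ge0\}},
\]
so they do not restrict $V_+$ below height $0$. Put $\jb z=(1+z^2)^{1/2}$, $\Lambda=(s^2+\jb z)^{1/2}$, and
\[
 \omega_1=\Lambda e^{-z_+^{3/2}/30},\qquad\omega_n=\Lambda^n\jb z^{-1/2}e^{-z_+^{3/2}/30}\quad(n\ge2),\qquad[V]_n=[V]_n^\theta=\int|\widetilde V|\,\omega_n\,dY.
\]
The weights increase with $n$. We write $V_{>k}=V\one_{\R^2\setminus[-k,k]^2}$. A derivative $\partial^\alpha=\partial_t^a\partial_x^b\partial_r^c$ is given the order $|\alpha|=3a+2b+c$.

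\begin{theorem}\label{thm:main}
Let $V\in L^1_{\rm loc}(\R^2)$ satisfy \eqref{neg}, and suppose that $\E I^\theta_{V^\circ}<\infty$ for every $\theta$.
\begin{enumerate}
\item[\textup{(i)}] We have $0<Z_V<\infty$. The function $\phi_V$ is continuous on $(0,\infty)\times\R^2$, and it solves the equation in \eqref{KP} in distributions, with $\partial_r^{-1}\phi_V=-2\partial_rF_V$.
\item[\textup{(ii)}] Let $n\ge1$, and suppose that $[V^\circ_{>k}]_n\to0$ as $k\to\infty$, locally uniformly in $\theta$. Then $\partial^\alpha F_V$ exists and is continuous for $1\le|\alpha|\le n+1$. If $n\ge4$, the solution is classical: each term of the equation is continuous, and the equation holds pointwise.
\item[\textup{(iii)}] Suppose that, for every $L$,
\begin{equation}\label{trace}
 \lim_{k\to\infty}\limsup_{t\downarrow0}\int_{[-L,L]^2}\Bigl\{\E I^\theta_{V^\circ_{>k}}+\bigl(\E I^\theta_{(V_-)_{>k}}\bigr)^2\Bigr\}\,dx\,dr=0.
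\end{equation}
Then $\phi_V(t)\to V$ in $\mathcal D'(\R^2)$ as $t\downarrow0$.
\end{enumerate}
\end{theorem}

Condition \eqref{trace} asks that the mean occupation converge at infinity uniformly for small times. Here are some explicit classes of data.

\begin{corollary}\label{cor:classes}
Let $V\in L^1_{\rm loc}(\R^2)$ satisfy \eqref{neg}, and let $n\ge2$. All the hypotheses of Theorem~\ref{thm:main} hold if one of the following is true outside a compact set.
\begin{enumerate}
\item[\textup{(a)}] $V^\circ\le(1+|y|)^\gamma g(u)$, where $\gamma\ge0$, $\int_0^\infty(1+u)^{(n+\gamma)/2}g\,du<\infty$, and $\int_{-\infty}^0e^{-\varepsilon|u|^{3/2}}g\,du<\infty$ for all $\varepsilon>0$.
\item[\textup{(b)}] $V^\circ\le Ce^{C|y|^\beta-\delta u}$, where $0\le\beta<2$ and $\delta>0$.
\item[\textup{(c)}] $V\ge0$ and $\int_{\{u\ge0\}}(1+u)^{n/2}V\,dy\,du<\infty$.
\end{enumerate}
\end{corollary}

Case (b) holds for all $n$ at once, so it gives $C^\infty$ solutions. It contains all three cases of \cite[Theorem~1.4]{QR}, and it assumes no derivatives. Case (a) with $n=4$ allows the decay $(1+|y|)^\gamma u^{-\kappa}$ with $\kappa>3+\gamma/2$. This is the rate that \cite[Theorem~3.10]{QR} requires of $V$ and of its derivatives up to order five.

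Outside \cite{QR}, the global theory for rough data is based on $L^2$. It covers data in $L^2(\R^2)$ \cite{Bourgain}, small data in the critical Sobolev space \cite{HHK}, and periodic data or perturbations of a line soliton \cite{MST}. Inverse scattering for large localized data in $L^2$ was recently carried out by Chen \cite{Chen}. The data of Theorem~\ref{thm:main} need not be locally square integrable, and need not be tempered distributions.

\paragraph{The KdV equation.}
For data independent of $y$, equation \eqref{KP} is KdV. Cohen and Kappeler \cite{CK} obtained classical solutions for short-range nonsmooth data $v_0$ with $\int^\infty r^{11/4}|v_0|<\infty$. Grudsky and Rybkin \cite{GR} lowered the exponent to $5/2$, and assumed otherwise only the first condition in \eqref{kdv} below. We know of no later improvement of their exponent.

\begin{corollary}\label{cor:kdv}
Let $v_0\in L^1_{\rm loc}(\R)$ be real, with
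\begin{equation}\label{kdv}
 \sup_k\int_k^{k+1}(v_0)_-\,dr<\infty,\qquad\int_0^\infty r^2|v_0|\,dr<\infty.
\end{equation}
Then $\phi_{v_0}$ is a classical solution of $\phi_t-\frac12\phi\phi_r+\frac1{12}\phi_{rrr}=0$ for $t>0$, and it tends to $v_0$ in $\mathcal D'(\R)$ as $t\downarrow0$. It is the locally uniform limit, as $b\to-\infty$, of the solutions for $v_0\one_{(b,\infty)}$.
\end{corollary}

The last property is the one used in \cite{GR} to single out the solution.

\paragraph{Stability.}
The existence theorem comes from the following estimate, in a slightly stronger form.

\begin{theorem}\label{thm:stability}
Let $n\ge1$, and let $V_*\ge0$ be such that $-V_*$ satisfies \eqref{neg}. Let $V,W\in L^1_{\rm loc}(\R^2)$ satisfy $V_-,W_-\le V_*$ and $[V_{>k}]_n+[W_{>k}]_n\to0$ locally uniformly in $\theta$. Then, for $1\le|\alpha|\le n+1$, $0<t\le T$, $|x|\le L$ and $r\ge-L$,
\[
 |\partial^\alpha F_V-\partial^\alpha F_W|\le t^{-|\alpha|/3}e^{C(1+[V]_n+[W]_n)^2}[V-W]_n,
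\]
where $C$ depends only on $n$, $T$, $L$ and $V_*$.
\end{theorem}

For $n\ge2$ and bounded $s$, the growth $|z|^{(n-1)/2}$ of the weight as $z\to-\infty$ cannot be lowered. Indeed, the linearization of $\partial_r^{n+1}F_V$ at $V=0$ is a multiple of $\int\widetilde V\rho^{(n+1)}$, and $\rho^{(n+1)}=-(\Ai^2)^{(n)}$ oscillates with exactly this amplitude.

The proof writes the extended Airy kernel as $A-B$. Here $B$ is the heat kernel of a Brownian motion killed at a rate comparable to $\jb z$. It contains the singularity at equal times, and it is positive, so the Feynman--Kac formula handles it without any upper bound on $V$. The kernel $A$ is bounded by a product of weights, so Fredholm theory handles it using only an $L^1$ norm of $V$. The resulting determinant is bounded below because $Z_V$ is an expectation. A splitting into a Volterra part and a remainder is already used in \cite[Proposition~3.8]{QR}. What is new is the killing, which keeps the Volterra part positive and makes the remainder bounded.

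\paragraph{The restart identity.}
For bounded data, \cite[Remark~3.19]{QR} proves the inequality $\le$ in the identity below, and asks whether equality holds.

\begin{theorem}\label{thm:restart}
Let $V$ be measurable with $|V|\le Me^{-\delta u_+}$. Then, for $t_0,t>0$ and $x,r\in\R$,
\[
 Z_{\phi_V(t_0)}(t,x,r)=Z_V(t_0+t,x,r),\qquad\text{and so}\qquad\phi_V(t_0+t)=\phi_{\phi_V(t_0)}(t).
\]
\end{theorem}

The obstacle in \cite{QR} is the lack of bounds on $\phi_V(t_0)$ as $r\to-\infty$. We show that $\phi_V(t_0)$ is bounded in mean square on large parabolic boxes, and that this suffices.

\begin{remark}
We prove no new uniqueness theorem. We also do not reprove the finer statements of \cite{QR} for special data: analyticity, convergence in $C^3_{\rm loc}$ at $t=0$, and existence for a finite time when $\beta=2$. A classical solution in \cite{QR} must have all spatial derivatives of order three, including those absent from the equation. Theorem~\ref{thm:main} provides these when $n\ge7$.
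\end{remark}

\subsection{Known results used in the proofs}

The extended Airy kernel is
\[
 K(Y,Y')=\begin{cases}\int_0^\infty e^{(s'-s)\lambda}\Ai(z+\lambda)\Ai(z'+\lambda)\,d\lambda,&s\ge s',\\[2pt]-\int_{-\infty}^0e^{(s'-s)\lambda}\Ai(z+\lambda)\Ai(z'+\lambda)\,d\lambda,&s<s'.\end{cases}
\]
We write $v=\widetilde V$, identify a function with multiplication by it, and put $\partial_r^{-2}f=\int_r^\infty(u-r)f\,du$.

\begin{proposition}[\cite{QR}]\label{prop:known}
Let $V$ be real, bounded, measurable and compactly supported.
\begin{enumerate}
\item[\textup{(a)}] $F=F_V$ is smooth for $t>0$, and
\begin{equation}\label{logKP}
 F_{tr}+\tfrac14F_{xx}+\tfrac1{12}F_{rrrr}+\tfrac12F_{rr}^2=0.
\end{equation}
\item[\textup{(b)}] As $t\downarrow0$, both $-F_V$ and $\E I_V$ tend to $\frac12\partial_r^{-2}V$ in $L^1_{\rm loc}(\R^2)$, and $\operatorname{Var}I_V\to0$ locally uniformly.
\item[\textup{(c)}] $Z_V=e^{-\E I_V}\det_2(I-Kv)$, and $\iint|v(Y)|K(Y,Y')^2|v(Y')|\,dY\,dY'\le C\|v\|_{L^2}^2$.
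\item[\textup{(d)}] If $V\in C_c^\infty$, then $\|\phi_V(t)\|_{L^2}=\|V\|_{L^2}$, and Theorem~\ref{thm:restart} holds for $V$.
\end{enumerate}
\end{proposition}

Part (a) is in Theorem~3.1 and Appendix~C.3 of \cite{QR}, part (b) in Lemmas~B.2 and~B.6, and part (c) in Proposition~5.2. Part (d) is in Appendix~C.5, where $\phi_V$ is identified with the standard $L^2$ solution, whose norm is conserved.

For Hilbert--Schmidt operators we use the facts \cite[Chapter~9]{Simon}, \cite[XI.6.27]{DS}
\begin{gather}
 \det{}_2\bigl((I+S)(I+S')\bigr)=\det{}_2(I+S)\det{}_2(I+S')e^{-\tr SS'},\qquad|\det{}_2(I-S)|\le e^{\|S\|_\HS^2/2},\label{product}\\
 |\det{}_2(I-S)|\,\|(I-S)^{-1}\|\le e^{(1+\|S\|_\HS^2)/2}.\label{carleman}
\end{gather}
The last is Carleman's inequality. The determinant $\det_2(I-S)$ depends only on the traces $\tr S^k$, $k\ge2$. So for a kernel times $v$, it is the same on every weighted $L^2$ space on which the operator is Hilbert--Schmidt.

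Finally, $\sup_s(\bar{\mathcal A}_1(s)-s^2)$ has a GOE Tracy--Widom law, whose distribution function is positive everywhere \cite{Johansson}. Also $\sup_s(\bar{\mathcal A}_1(s)-s^2/2)<\infty$ almost surely \cite[Appendix~H.1]{QR}.

\section{The Airy kernel and a killed heat kernel}\label{sec:kernel}

\subsection{The decomposition}

For $N\ge60$ let
\[
 U(z)=N+|z-N|\ge\max\{N,|z|\},\qquad\mu(z)=U(z)-z=2(N-z)_+.
\]
Let $p_\tau(z)=(4\pi\tau)^{-1/2}e^{-z^2/4\tau}$, let $b_\tau(z,z')$ be the kernel of $e^{\tau(\partial_z^2-U)}$, and put
\[
 B(Y,Y')=\one_{s<s'}\,b_{s'-s}(z,z'),\qquad A=K+B.
\]
Let $X_\tau$ be the process whose first coordinate is $s+\tau$ and whose second is a Brownian motion with generator $\partial_z^2$, started at $z$. Then $Bf(Y)=\E_Y\int_0^\infty e^{-\int_0^\tau U}f(X_\tau)\,d\tau$. The kernels $K$, $B$ and $A$ are symmetric in $z$ and $z'$, so transposing them is the same as reflecting $s$. All our weights are even in $s$, so each estimate below also holds for the transposed kernels.

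Let $q(z)=\exp\{-\frac1{60}(1+z_+^3)^{1/2}\}$, which is of class $C^2$, and for $j\ge0$ let
\[
 m_j=\Lambda^j\jb z^{-1/4}q,\qquad\ell_j=\jb z^{(2-j)_+/2-1/4}q.
\]
Since $\jb z\le\Lambda^2$,
\begin{equation}\label{weights}
 m_im_j\le\omega_n\quad(i+j\le n),\qquad m_j\ell_j\le\omega_n\quad(j\le n).
\end{equation}
The next two lemmas are proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:K}
For $\tau=|s-s'|>0$, both $|K(Y,Y')|$ and $\int K(Y,Y')^2dz'$ are at most $C\jb z^{-1/4}\tau^{-3/4}$. The same bounds hold with the roles of $z$ and $z'$ exchanged.
\end{lemma}

\begin{lemma}\label{lem:heat}
Let $w=\Lambda^a\jb z^bq^c$ with $a,b\in\R$ and $0\le c\le3$. For $\tau=s'-s>0$,
\[
 b_\tau(z,z')w(Y')\le Cw(Y)\,p_{4\tau}(z-z')\,e^{-N\tau/4-(\tau\wedge1)|z|/3},
\]
where $C$ does not depend on $N$.
\end{lemma}

\begin{proposition}\label{prop:A}
We have $A=B\mu K$, with an absolutely convergent integral at every $(Y,Y')$. For every $j\ge0$,
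\[
 |A(Y,Y')|\le C\,m_j(Y)\,\ell_j(Y'),
\]
where $C$ depends only on $N$.
\end{proposition}

\begin{proof}
\textit{The identity.} Suppose that $(\partial_s+\partial_z^2-z)f=0$, and that $f$ and $\partial_zf$ grow at most polynomially on each half-plane $s\ge s_0$. Then $(\partial_s+\partial_z^2-U)f=-\mu f$, and It\^o's formula gives
\begin{equation}\label{harmonic}
 f=B\mu f.
\end{equation}
This applies to $e^{-s\lambda}\Ai(z+\lambda)$ for $\lambda\ge0$. Let $K_0$ be the first branch of $K$, used for all $s$ and $s'$. Integrating \eqref{harmonic} against $e^{s'\lambda}\Ai(z'+\lambda)\,d\lambda$ gives $B\mu K_0=K_0$. By \cite[Lemma~2.6]{Okounkov}, $K=K_0-P$, where
\begin{equation}\label{P}
 P(Y,Y')=\one_{\tau>0}\,p_\tau(z-z')e^{-\tau(z+z')/2+\tau^3/12},\qquad\tau=s'-s,
\end{equation}
is the Feynman--Kac kernel of the potential $z$. Duhamel's formula gives $P=B+B\mu P$. Hence $B\mu K=K_0-P+B=A$.

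\textit{The bound.} Since $\mu$ vanishes for $z\ge N$, we have $\mu\le C\jb zq^3$. By Lemma~\ref{lem:heat},
\[
 (b_\tau\mu)(z)\le C\jb zq(z)^3h(\tau),\qquad h(\tau)=e^{-\tau-(\tau\wedge1)|z|/3}.
\]
Since $h$ is decreasing, rearrangement gives
\[
 \int_0^\infty|s+\tau-s'|^{-3/4}h(\tau)\,d\tau\le C\int_0^\infty\tau^{-3/4}h(\tau)\,d\tau\le C\jb z^{-1/4}.
\]
With Lemma~\ref{lem:K}, this proves absolute convergence and $|A|\le C\jb z^{3/4}q(z)^3\jb{z'}^{-1/4}$. By symmetry in $z$ and $z'$,
\[
 |A(Y,Y')|\le C(\jb z\jb{z'})^{-1/4}\min\bigl\{\jb zq(z)^3,\jb{z'}q(z')^3\bigr\}.
\]
The minimum is at most $Cq(z)q(z')\min\{\jb z,\jb{z'}\}$. This is clear if $z,z'\le0$. Otherwise we may assume $z\ge z'_+$, and then $\jb zq(z)^3\le Cq(z)^2\le Cq(z)q(z')$. Finally, $\min\{\jb z,\jb{z'}\}\le\Lambda(Y)^j\jb{z'}^{(2-j)_+/2}$.
\end{proof}

\subsection{Adding the potential}

Fix $n$, $T$, $L$ and $V_*$ as in Theorem~\ref{thm:stability}, and let $\Theta=(0,T]\times[-L,L]\times[-L,\infty)$.

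\begin{lemma}\label{lem:N}
If $N$ is large enough, then for all $\theta\in\Theta$ and $j\le n$,
\[
 B(\widetilde V_*m_j)\le\tfrac12m_j,\qquad|\partial_sm_j|+\partial_z^2m_j\le Um_j.
\]
\end{lemma}

\begin{proof}
If $2\varepsilon T\le1$, then \eqref{coords} gives $\varepsilon y^2-u\le C+t^{1/3}z$ on $\Theta$. So \eqref{neg} implies
\begin{equation}\label{negtilde}
 \widetilde V_*\le\varepsilon Tz_++w_1+w_2,\qquad\sup_{s,k}\int_k^{k+1}w_1\,dz+\|w_2\|_{L^2}\le C_\varepsilon,
\end{equation}
uniformly on $\Theta$. By Lemma~\ref{lem:heat},
\[
 \frac{B(\widetilde V_*m_j)}{m_j}(Y)\le C\int_0^\infty\!\!\int_\R p_{4\tau}(z-z')e^{-N\tau/4-(\tau\wedge1)|z|/3}\,\widetilde V_*(s+\tau,z')\,dz'\,d\tau.
\]
The first term of \eqref{negtilde} contributes at most $C\varepsilon T$, since $z'_+\le|z|+|z-z'|$. The second contributes at most $C_\varepsilon N^{-1/2}$, since $\int p_{4\tau}(z-z')w_1\,dz'\le C_\varepsilon(1+\tau^{-1/2})$. The third contributes at most $C_\varepsilon N^{-1/4}$, by the Cauchy--Schwarz inequality. Choose first $\varepsilon$ and then $N$.

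Differentiating $\log m_j$ gives $|\partial_sm_j|+\partial_z^2m_j\le(C_n+z_+/2)m_j$. Since $U\ge(N+|z|)/2$, the second claim holds for $N\ge2C_n$.
\end{proof}

Fix such an $N$. Let $\mathcal B$ be the set of real, bounded, measurable, compactly supported $V$ with $V_-\le V_*$. In the rest of this section and in Section~\ref{sec:compact}, $V\in\mathcal B$ and $\theta\in\Theta$. Constants depend only on $n$ and $N$, except in part (iii) of the next lemma.

Let $B_v$ be the kernel $B$ with $U+v$ in place of $U$. Duhamel's formula reads $B=B_v+BvB_v=B_v+B_vvB$, so
\[
 \mathsf R:=(I+Bv)^{-1}=I-B_vv.
\]
Let $\sigma$ be the first time at which $X$ is in $\{z\le N\}$, and put
\[
 \hat m_j(Y)=\E_Y\bigl[e^{-\int_0^\sigma(U+v)}m_j(X_\sigma)\bigr].
\]
Define $\hat m_j^*$ in the same way, with the first coordinate of $X$ running backwards. Let $\chi_V$ be the largest of the ratios $\hat m_j/m_j$ and $\hat m_j^*/m_j$, $j\le n$. It is locally bounded away from zero. This factor measures how a large potential screens itself.

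\begin{lemma}\label{lem:screen}
\begin{enumerate}
\item[\textup{(i)}] $\chi_V\le2$.
\item[\textup{(ii)}] Let $j\le n$. If $f=B\mu h$, where $B\mu|h|<\infty$ everywhere, and $|f|\le m_j$, then $|\mathsf Rf|\le4\chi_Vm_j$.
\item[\textup{(iii)}] Let $t_1>0$. For $t\ge t_1$ and $z_0\ge N+3$,
\[
 \int_{\{u<0,\ z\ge z_0\}}v_+\chi_V\,\omega_n\,dY\le Ce^{-z_0},
\]
where $C$ does not depend on $V\in\mathcal B$, $\theta$ or $z_0$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $m=m_j$ and $\hat m=\hat m_j$. Parts (i) and (ii) use the expansion of Khasminskii \cite{Kh}.

(i) Let $\bar m$ be $\hat m$ for $v=0$. By Lemma~\ref{lem:N}, $e^{-\int_0^\tau U}m(X_\tau)$ is a nonnegative supermartingale, so $\bar m\le m$. Expanding $e^{\int v_-}$ and using the Markov property gives $\hat m\le\sum_{k\ge0}(Bv_-)^km\le2m$.

(ii) By Lemma~\ref{lem:N} and It\^o's formula, the process
\[
 e^{-\int_0^\tau(U+v_+)}m(X_\tau)+\int_0^\tau e^{-\int_0^{\tau'}(U+v_+)}(v_+m)(X_{\tau'})\,d\tau'
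\]
is a nonnegative supermartingale. Hence $B_{v_+}(v_+m)\le m$. Since $B_{v_+}\le B$,
\[
 B_v(|v|m)=\sum_{k\ge0}(B_{v_+}v_-)^kB_{v_+}(|v|m)\le2\cdot\tfrac32m.
\]
So $|\mathsf Rf|\le4m$. Next, Duhamel's formula gives $\mathsf Rf=B_v\mu h$. Since $\mu(X_\tau)=0$ for $\tau<\sigma$, the strong Markov property gives
\[
 \mathsf Rf(Y)=\E_Y\bigl[e^{-\int_0^\sigma(U+v)}\mathsf Rf(X_\sigma)\bigr].
\]
Therefore $|\mathsf Rf|\le4\hat m$.

(iii) By the Feynman--Kac formula, $(\partial_s+\partial_z^2-U-v)\hat m=0$ in distributions on $\{z>N\}$. Let $Q$ be a unit lattice square that meets $\{z\ge z_0\}$, with center at height $z_Q$. The concentric square $Q'$ of side $2$ lies in $\{z>N\}$. Take a translate $\eta\in C_c^\infty(Q')$ of a fixed function, with $\eta\ge\one_Q$. Testing the equation against $\eta$, and using (i) and \eqref{negtilde},
\[
 \int_Qv_+\hat m\le\int v_-\hat m\,\eta+\int\hat m\,|(\partial_z^2-\partial_s)\eta|\le Cz_Q\sup_{Q'}m.
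\]
Also $\sup_{Q'}m\le e^{C\sqrt{z_Q}}\inf_Qm$. The same argument applies to $\hat m_j^*$, so $\int_Qv_+\chi_V\le e^{C\sqrt{z_Q}}$. Where $u<0$ we have $s^2\le z+Lt_1^{-1/3}$. Summing over the squares that meet this region, and using the factor $e^{-z_+^{3/2}/30}$ in $\omega_n$, proves the claim.
\end{proof}

\section{Bounded data with compact support}\label{sec:compact}

\subsection{From the determinant to wave functions}

Operators act on $L^2(E)$, where $E$ is a compact set containing the supports of the potentials. The operators $Bv$ and $Av$ are Hilbert--Schmidt there, and $I-Kv$ is invertible by Proposition~\ref{prop:known}(c). Put
\[
 f_j=(\partial_z-s)^j\Ai(z),\quad f_j^*=(\partial_z+s)^j\Ai(z),\quad\Psi_j^V=(I-Kv)^{-1}f_j,\quad\Psi_j^{*V}=(I-K^{\mathsf T}v)^{-1}f_j^*.
\]
The Airy asymptotics give $|f_j|+|f_j^*|\le Cm_j$. Moreover $f_j$ is the $j$th derivative of $e^{-s\lambda}\Ai(z+\lambda)$ at $\lambda=0$, so it satisfies \eqref{harmonic}.

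\begin{proposition}\label{prop:wave}
Let $J_V=\int|v|\chi_V\omega_n\,dY\le2[V]_n$. Then $Z_V\le e^{C(J_V+J_V^2)}$, and, for $j\le n$, almost everywhere on $E$,
\[
 |\Psi_j^V|+|\Psi_j^{*V}|\le\Gamma_V\,\chi_Vm_j,\qquad\Gamma_V=Z_V^{-1}e^{C(1+J_V)^2}.
\]
\end{proposition}

\begin{proof}
\textit{The determinant.} Let $\hat A(\cdot,Y')=\mathsf RA(\cdot,Y')$. Then $\hat A+Bv\hat A=A$ at every point, and
\[
 I-Kv=(I+Bv)(I-\hat Av).
\]
Since $B$ vanishes unless $s<s'$, we have $\det_2(I+Bv)=1$. By \eqref{product},
\begin{equation}\label{split}
 \det{}_2(I-Kv)=\det{}_2(I-\hat Av)\,e^{\tr(Bv\hat Av)},\qquad\tr(Bv\hat Av)=\int(A-\hat A)(Y,Y)\,v(Y)\,dY.
\end{equation}
Now $A(Y,Y)=\rho(z)$, so Proposition~\ref{prop:known}(c) and \eqref{mean} give
\begin{equation}\label{Zhat}
 Z_V=\det{}_2(I-\hat Av)\exp\Bigl\{-\int\hat A(Y,Y)v(Y)\,dY\Bigr\}.
\end{equation}

\textit{The resolvent.} Fix $j\le n$ and put $a=\chi_Vm_j$. Proposition~\ref{prop:A} and Lemma~\ref{lem:screen}(ii) give
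\begin{equation}\label{Ahat}
 |\hat A(Y,Y')|\le Ca(Y)\ell_j(Y'),\qquad|\mathsf Rf_j|\le Ca.
\end{equation}
Let $d\nu=|v|\ell_ja^{-1}dY$. By \eqref{weights}, $\|a\|_{L^2(\nu)}^2\le J_V$. With respect to $\nu$, the kernel of $\hat Av$ is at most $Ca(Y)a(Y')$ in absolute value. So its Hilbert--Schmidt norm on $L^2(\nu)$ is at most $CJ_V$. The integral in \eqref{Zhat} is also at most $CJ_V$ in absolute value. Now \eqref{product} gives the bound on $Z_V$, and \eqref{carleman} gives
\[
 \|(I-\hat Av)^{-1}\|_{L^2(\nu)\to L^2(\nu)}\le Z_V^{-1}e^{C(1+J_V)^2}.
\]

\textit{The pointwise bound.} The function $\Psi=\Psi_j^V$ solves $\Psi=\mathsf Rf_j+\hat Av\Psi$. By \eqref{Ahat},
\begin{equation}\label{pointwise}
 |\Psi|\le Ca\Bigl(1+\int\ell_j|v||\Psi|\,dY\Bigr)\le Ca\bigl(1+J_V^{1/2}\|\Psi\|_{L^2(\nu)}\bigr).
\end{equation}
Since $\|\mathsf Rf_j\|_{L^2(\nu)}\le CJ_V^{1/2}$, the resolvent bound gives the claim for $\Psi_j^V$. Transposition does not change $\det_2(I-Kv)$, so the same proof applies to $\Psi_j^{*V}$.
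\end{proof}

We record one consequence. Suppose that $-W$ satisfies \eqref{neg}, and $0\le W'\le W$. Apply the bound on $Z_V$, with $n=1$ and $V_*=\lambda W$, to truncations of $-\lambda W'$. By monotone convergence, for $\lambda>0$ and $\theta\in\Theta$,
\begin{equation}\label{expmoment}
 \log\E e^{\lambda I_{W'}}\le C\bigl([W']_1+[W']_1^2\bigr),\qquad C=C(\lambda,W,T,L).
\end{equation}

\subsection{From wave functions to derivatives}

Define
\[
 Q_{ij}[V]=t^{-(i+j+1)/3}\int f_j^*\,v\,\Psi_i^V\,dY,
\]
and give $Q_{ij}$ the degree $i+j+1$. The next lemma is the usual calculus of determinant solutions of KP; compare \cite{Poppe,QRem}.

\begin{lemma}\label{lem:Q}
For $|\alpha|\ge1$, $\partial^\alpha F_V$ is a universal polynomial in the $Q_{ij}[V]$, homogeneous of degree $|\alpha|$. In particular $\phi_V=-2(Q_{10}+Q_{01}-Q_{00}^2)$.
\end{lemma}

\begin{proof}
We return to the coordinates $(y,u)$, which do not move with $\theta$. Let
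\[
 S_{t,x}(u,a)=t^{-1/3}e^{\frac{2x^3}{3t^2}+\frac{x(a-u)}t}\Ai\bigl(t^{-1/3}(a-u)+t^{-4/3}x^2\bigr).
\]
It satisfies $\partial_tS=-\frac13\partial_a^3S$ and $\partial_xS=\partial_a^2S$. Put $e_i=\partial_r^iS_{t,x-y}(u,r)$, $e_j^*=\partial_r^jS_{t,y-x}(u,r)$, and
\[
 \widehat K(y,u;y',u')=\int_r^\infty S_{t,x-y}(u,a)S_{t,y'-x}(u',a)\,da-\one_{y<y'}\,p_{y'-y}(u'-u).
\]
With $H=s^3/3-sz$, substituting \eqref{coords} and using \eqref{P} gives
\[
 \widehat K=t^{-1/3}e^{H(Y)-H(Y')}K,\qquad e_i=t^{-(i+1)/3}e^Hf_i,\qquad e_j^*=t^{-(j+1)/3}e^{-H}f_j^*.
\]
So $\widehat KV$ is similar to $Kv$, and $Q_{ij}=\int e_j^*\,\mathsf Ge_i\,dy\,du$, where $\mathsf G=V(I-\widehat KV)^{-1}$.

The heat term of $\widehat K$ does not depend on $\theta$. Integration by parts in $a$ gives
\[
 \partial_r\widehat K=-e_0\otimes e_0^*,\qquad\partial_x\widehat K=e_0\otimes e_1^*-e_1\otimes e_0^*,\qquad\partial_t\widehat K=\tfrac13\bigl(e_2\otimes e_0^*-e_1\otimes e_1^*+e_0\otimes e_2^*\bigr).
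\]
For each first derivative $\partial$ we have $\partial\E I_V=\tr(\partial\widehat K\,V)$. So Proposition~\ref{prop:known}(c) gives $\partial F_V=-\tr(\mathsf G\,\partial\widehat K)$, that is,
\[
 \partial_rF_V=Q_{00},\qquad\partial_xF_V=Q_{10}-Q_{01},\qquad\partial_tF_V=-\tfrac13(Q_{20}-Q_{11}+Q_{02}).
\]
Next, $\partial\mathsf G=\mathsf G(\partial\widehat K)\mathsf G$. A term $e_k\otimes e_l^*$ of $\partial\widehat K$ therefore contributes $Q_{kj}Q_{il}$ to $\partial Q_{ij}$. On $e_i$ and $e_j^*$, the derivatives $\partial_r$, $\partial_x$ and $\partial_t$ raise the index by $1$, $2$ and $3$, up to constant factors. Thus they raise the degree by $1$, $2$ and $3$, and the lemma follows by induction.
\end{proof}

Let $V,W\in\mathcal B$ and $w=\widetilde W$. The identity
\[
 v(I-Kv)^{-1}-w(I-Kw)^{-1}=(I-wK)^{-1}(v-w)(I-Kv)^{-1}
\]
gives
\begin{equation}\label{Qdiff}
 Q_{ij}[V]-Q_{ij}[W]=t^{-(i+j+1)/3}\int(v-w)\,\Psi_i^V\,\Psi_j^{*W}\,dY.
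\end{equation}
If $|\alpha|\le n+1$, only the $Q_{ij}$ with $i+j\le n$ occur in $\partial^\alpha F$. By Proposition~\ref{prop:wave} and \eqref{weights}, the integral in \eqref{Qdiff} is then at most $2\Gamma_V\Gamma_W\int|v-w|\chi_V\omega_n$. Also $t^{(i+j+1)/3}|Q_{ij}[V]|\le C\Gamma_VJ_V$, and $\Gamma_V\ge1$. Lemma~\ref{lem:Q} now yields our main estimate:
\begin{equation}\label{key}
 |\partial^\alpha F_V-\partial^\alpha F_W|\le Ct^{-|\alpha|/3}\bigl(\Gamma_V\Gamma_W(1+J_V+J_W)\bigr)^{n+1}\int|v-w|\,\chi_V\,\omega_n\,dY,\qquad1\le|\alpha|\le n+1.
\end{equation}

\section{Existence and stability}\label{sec:existence}

We need the following properties of the weights, proved in Appendix~\ref{app}.

\begin{lemma}\label{lem:weights}
\begin{enumerate}
\item[\textup{(a)}] For $W\ge0$, $c\,\E I_W^{(t,x,r)}\le[W]_1^{(t,x,r)}\le C\,\E I_W^{(10^4t,x,r)}$, with absolute constants $c,C>0$.
\item[\textup{(b)}] For each compact set of points $\theta$ there are $\theta'$ and $C$ such that $\varrho_\theta\le C\varrho_{\theta'}$ on that set.
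\item[\textup{(c)}] Let $n\ge2$, $\xi\in\R$ and $z=s^2-\xi$. Then $\Lambda^2\le C(1+\xi_+)(1+z_+)$, and
\[
 \int_\R\omega_n(s,z)\,e^{z_+^{3/2}/60}\,ds\le C_n(1+\xi_+)^{n/2}e^{-\xi_-^{3/2}/100}.
\]
\end{enumerate}
\end{lemma}

\subsection{Passing to the limit}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
By Lemma~\ref{lem:weights}(a), (b) and dominated convergence, the hypothesis of (ii) always holds for $n=1$. Fix an $n$ for which it holds, take $V_*=V_-$, and let $\theta$ range over a compact set. Call a bounded set $S\subset\R^2$ admissible if it is measurable and $V$ is bounded on it. Then $V\one_S\in\mathcal B$.

\textit{A lower bound.} Let $\mathcal E=\{t^{1/3}\sup_s(\bar{\mathcal A}_1(s)-s^2)\le r\}$, whose probability is bounded below. On $\mathcal E$ all the lines stay in $\{u\ge0\}$, so $I_{V\one_S}\le I_{V^\circ}$. Jensen's inequality, conditionally on $\mathcal E$, gives
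\begin{equation}\label{lower}
 Z_{V\one_S}\ge\PP(\mathcal E)\exp\{-\E I_{V^\circ}/\PP(\mathcal E)\}\ge c>0,
\end{equation}
uniformly in $S$.

\textit{The tails.} Let $z_0\ge N+3$. Since $t^{1/3}z=r-u+(y-x)^2/t$, for all large $l$ every point outside $[-l,l]^2$ with $u<0$ has $z\ge z_0$. For admissible sets $S'\subset S$, Lemma~\ref{lem:screen}(i) and (iii) give
\begin{equation}\label{tails}
 \int|\widetilde V|\,\one_{S\setminus S'}\,\chi_{V\one_S}\,\omega_n\,dY\le C_l\int_{[-l,l]^2\setminus S'}|V|+2[V^\circ_{>l}]_n+Ce^{-z_0}.
\end{equation}
With $S'=\emptyset$, this shows that $J_{V\one_S}$ is bounded uniformly in $S$. By \eqref{lower} and Proposition~\ref{prop:wave}, so are $\Gamma_{V\one_S}$ and $|F_{V\one_S}|$.

\textit{Convergence.} Let $S_k=[-k,k]^2\cap\{|V|\le k\}$ and $V_k=V\one_{S_k}$. Apply \eqref{key} and \eqref{tails} with $S'=S_k$ and $S=S_{k'}$, $k'>k$. Let $k\to\infty$, then $l\to\infty$, and then $z_0\to\infty$. This shows that $\partial^\alpha F_{V_k}$ converges locally uniformly for $1\le|\alpha|\le n+1$.

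By \eqref{expmoment}, $e^{I_{V_-}}$ is integrable. It dominates $e^{-I_{V_k}}$, and $I_{V_k}\to I_V$ almost surely in $(-\infty,\infty]$. Hence $Z_{V_k}\to Z_V\in(0,\infty)$, and $F_{V_k}\to F_V$ pointwise and locally boundedly. So the limits above are the derivatives $\partial^\alpha F_V$, and they are continuous. In particular $\partial_r^2F_{V_k}\to\partial_r^2F_V$ locally uniformly, so \eqref{logKP} passes to the limit in distributions.

\textit{The nonlocal term.} Take $n=1$, fix $(t,x)$, and let $r\to\infty$. Points with $u<0$ have $z\ge t^{-1/3}r$. So, for large $r$, Lemma~\ref{lem:screen} gives
\[
 J_{V_k}\le2[V^\circ]_1+Ce^{-t^{-1/3}r}.
\]
This tends to zero by Lemma~\ref{lem:weights}(a) and dominated convergence, since $\rho$ decreases to zero. The bound \eqref{lower} is uniform for large $r$. Hence \eqref{key} with $W=0$ gives $\partial_rF_V\to0$, and therefore $\partial_r^{-1}\phi_V=-2\partial_rF_V$.

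Applying $-2\partial_r$ to \eqref{logKP} now gives the equation in \eqref{KP}. Its terms involve derivatives of $F_V$ with $|\alpha|\le5$, so they are continuous when $n\ge4$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:stability}]
For $V\in\mathcal B$, Jensen's inequality gives $Z_V^{-1}\le e^{C[V]_1}$, and $J_V\le2[V]_n$. So for $V,W\in\mathcal B$ the theorem follows from \eqref{key}. For general $V$ and $W$, apply this to the truncations $V_k$ and $W_k$ of the preceding proof, and let $k\to\infty$.
\end{proof}

\subsection{Recovery of the initial data}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Fix $\mathcal C=[-L,L]^2$, and let $(x,r)\in\mathcal C$ and $t\le1$. The event
\[
 \mathcal E_t=\bigl\{t^{1/3}\sup_s(\bar{\mathcal A}_1(s)-s^2/2)\le1\bigr\}
\]
has probability tending to $1$ as $t\downarrow0$. On it, every line satisfies $u\ge r-1+(y-x)^2/2t$. So the lines visit $\{u<0\}$ only inside $[-l,l]^2$, where $l=2L+2$.

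Obtain $V'$ from $V$ by deleting $V_+$ on $\{u<0\}\setminus[-l,l]^2$. Then $V'\le V$, and $I_{V'}=I_V$ on $\mathcal E_t$. Let $V'_k$ be the truncations of $V'$, let $D_k=V'-V'_k$, and put
\[
 \epsilon_k=\limsup_{t\downarrow0}\int_{\mathcal C}\bigl\{\E I_{|D_k|}+(\E I_{(D_k)_-})^2\bigr\}\,dx\,dr.
\]

\textit{The errors $\epsilon_k$ tend to zero.} By \eqref{trace}, the part of $D_k$ outside a large square $[-l',l']^2$ contributes little, uniformly in $k$. Inside that square, the bound \eqref{rho} on $\rho$ gives $\varrho_\theta\le Ct^{-1/2}e^{-(y-x)^2/t}$. By Young's inequality, the inner part contributes at most
\[
 C\int_{[-l',l']^2}|D_k|+C\int_{-l'}^{l'}\Bigl(\int_{-l'}^{l'}(D_k)_-\,du\Bigr)^2dy.
\]
Both terms tend to zero by dominated convergence. For the second, \eqref{neg} shows that $\int_{-l'}^{l'}V_-\,du$ is locally square integrable in $y$.

\textit{Comparison with $V'_k$.} The Cauchy--Schwarz inequality, and Jensen's inequality conditionally on $\mathcal E_t$, give
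\[
 \log\PP(\mathcal E_t)-\E[I_{V'_k}\mid\mathcal E_t]-\frac{\E I_{|D_k|}}{\PP(\mathcal E_t)}\le F_V\le\tfrac12F_{2V'_k}+\tfrac12\log\E e^{2I_{(D_k)_-}}.
\]
By Proposition~\ref{prop:known}(b), both $\E[I_{V'_k}\mid\mathcal E_t]$ and $-\frac12F_{2V'_k}$ tend to $\frac12\partial_r^{-2}V'_k$ in $L^1(\mathcal C)$. We bound the last term by \eqref{expmoment} and Lemma~\ref{lem:weights}(a). This gives
\[
 \limsup_{t\downarrow0}\bigl\|F_V(t)+\tfrac12\partial_r^{-2}V'_k\bigr\|_{L^1(\mathcal C)}\le C(\epsilon_k+\epsilon_k^{1/2}),
\]
with $C$ independent of $k$. Pair this with $-2\partial_r^2\eta$, for a test function $\eta$ supported in $\mathcal C$. Since $V'_k\to V$ in $L^1(\mathcal C)$, letting $k\to\infty$ gives $\int\phi_V(t)\eta\to\int V\eta$.
\end{proof}

\subsection{Explicit classes of data}

\begin{proof}[Proof of Corollary~\ref{cor:classes}]
Since $V$ is locally integrable, it suffices to estimate the tails. Let $t\le T$ and $|x|,|r|\le L$, and put $\xi=t^{-1/3}(u-r)=s^2-z$. Then $1+|y|\le C(1+u_+)^{1/2}(1+z_+)^{1/2}$. So Lemma~\ref{lem:weights}(c) gives, for any $\gamma,\lambda\ge0$ and each fixed $u$,
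\begin{equation}\label{slice}
 t^{-1/3}\int_\R(1+|y|)^\gamma e^{\lambda z_+}\omega_n\,dy\le Ct^{(2-n)/6}(1+u_+)^{(n+\gamma)/2}e^{-cu_-^{3/2}}.
\end{equation}
Recall that $[W]_n=t^{-1/3}\int|W|\omega_n\,dy\,du$.

(a) By \eqref{slice}, the region $|u|>l$ contributes $t^{(2-n)/6}o(1)$ to $[V^\circ_{>k}]_n$ as $l\to\infty$. By \eqref{slice} with $\gamma+1$ in place of $\gamma$, the region $|u|\le l$, $|y|>k$ contributes at most $C_lt^{(2-n)/6}/k$. This is the hypothesis of Theorem~\ref{thm:main}(ii). With $n=2$ the bounds are uniform in $t\le T$. Since $\E I_W\le C[W]_2$, they give \eqref{trace} and the finiteness of the mean.

(b) Since $\beta<2$, we have $C|y|^\beta\le C'+\frac\delta2(y-x)^2/t$, and $(y-x)^2/t=u-r+t^{1/3}z$. Hence $V^\circ\le C''e^{-\delta u/2}e^{\lambda z_+}$ for some $\lambda$. The proof of (a) applies with $g=e^{-\delta u/2}$.

(c) By Lemma~\ref{lem:weights}(c), $\omega_n\le C(1+u_+)^{n/2}$ locally uniformly in $\theta$, which gives the hypothesis of (ii). The density $\varrho_\theta$ depends on $x$ and $y$ only through $y-x$. So \eqref{slice} with $n=2$ gives $\int\varrho_\theta\,dx\le C(1+u_+)$ for $t\le1$, and \eqref{trace} follows.
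\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:kdv}]
The function $V(y,u)=v_0(u)$ satisfies \eqref{neg}, and Corollary~\ref{cor:classes}(a) with $\gamma=0$, $n=4$ and $g=V^\circ$. Since $\widetilde V$ does not depend on $x$, neither does $F_V$, and \eqref{KP} reduces to KdV. For the last claim, apply \eqref{key} and \eqref{tails} with $S=S_k$ and $S'=S_k\cap\{u>b\}$. Let $k\to\infty$, then $b\to-\infty$, then $l\to\infty$, and finally $z_0\to\infty$.
\end{proof}

\section{The restart identity for bounded data}

Let $\mathcal V$ be the set of real $V\in C_c^\infty(\R^2)$ with $|V|\le Me^{-\delta u_+}$. We take $V_*=M$ and $n=2$. Since $\widetilde V_*$ is constant, $N$ can be chosen independently of $x$ and $r$. Constants in this section do not depend on $V\in\mathcal V$.

\subsection{A mean-square bound}

\begin{proposition}\label{prop:meansquare}
For each $t>0$ there is a constant $C$ such that, for $V\in\mathcal V$ and $R\ge1$,
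\[
 |\phi_V(t,x,r)|\le Ce^{-\delta r}\quad(x\in\R,\ r\ge0),\qquad\int_{|x|\le\sqrt R}\int_{|r|\le R}\phi_V(t,x,r)^2\,dr\,dx\le CR^{3/2}.
\]
\end{proposition}

\begin{proof}
Lemma~\ref{lem:weights}(c) gives $[V]_2\le Ce^{-\delta r}$. The first bound follows from Theorem~\ref{thm:stability} with $W=0$, since $\mathcal V$ is invariant under translations in $y$.

For the second we compare $\phi_V$ with a solution of small $L^2$ norm. This needs a better constant than that of Theorem~\ref{thm:stability}. Let $|x|\le\sqrt R$ and $|r|\le R$, and let $\Omega=\{z\le R\}$. With $\xi=s^2-z$, we have $|v|\le Ce^{-\delta(t^{1/3}\xi-R)_+}$. Integrating first in $s$ at fixed $\xi$, and using Lemma~\ref{lem:weights}(c),
\begin{equation}\label{sizes}
 \int_\Omega|v|\le CR^{3/2},\qquad\int|v|\omega_2\le CR^2,\qquad\int_{\{z\ge z_0\}}|v|\omega_2\le CR^2e^{-z_0^{3/2}/60}\quad(z_0\ge0).
\end{equation}

\textit{Step 1: the resolvent.} We work on $L^2(|v|\,dY)$. Take $N\ge2t^{2/3}M$, so that $\|Bv\|\le\frac12$ and $\|\mathsf R\|\le2$. Since $\int B(Y,Y')^2dY'\le C$, we have $\|\one_\Omega Bv\|_\HS^2\le CR^{3/2}$. Proposition~\ref{prop:known}(c) gives the same bound for $\one_\Omega Kv\one_\Omega$, and hence for $\one_\Omega Av\one_\Omega$.

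Off $\Omega\times\Omega$ we use $|A|\le Cm_1(Y)m_1(Y')$ and $m_1^2\le\omega_2$. By \eqref{sizes}, this part of $\|Av\|_\HS^2$ is at most $CR^4e^{-R^{3/2}/60}\le C$. Therefore $\|\hat Av\|_\HS^2\le CR^{3/2}$.

Split the integral in \eqref{split} in the same way. The part over $\Omega$ is $\tr(\one_\Omega Bv\hat Av)$, which is at most $CR^{3/2}$. The rest is at most $C$, by \eqref{Ahat} and \eqref{sizes}. By Jensen's inequality, $\det_2(I-Kv)=\E e^{-(I_V-\E I_V)}\ge1$. So \eqref{split} and \eqref{carleman} give
\[
 \|(I-\hat Av)^{-1}\|\le e^{CR^{3/2}}.
\]

\textit{Step 2: differences.} We have $|f_0|,|f_1|,\ell_1\le Cm_1$. So the first inequality in \eqref{pointwise}, with the weights $m_1$ and $\ell_1$, gives $|\Psi_j^V|\le e^{CR^{3/2}}m_1$ for $j=0,1$. The same holds for $\Psi_j^{*V}$. By \eqref{Qdiff} and Lemma~\ref{lem:Q},
\begin{equation}\label{better}
 |\phi_V-\phi_W|(t,x,r)\le e^{C_1R^{3/2}}[V-W]_2,\qquad V,W\in\mathcal V.
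\end{equation}

\textit{Step 3: cutting off along a parabola.} For a constant $D$, let $\eta$ be smooth with values in $[0,1]$, equal to $1$ where $u\ge y^2/2t-DR$ and to $0$ where $u\le y^2/2t-2DR$. Then $W=\eta V\in\mathcal V$. On the support of $V-W$, the inequality $(y-x)^2\ge y^2/2-x^2$ gives
\[
 t^{1/3}z=r-u+(y-x)^2/t\ge(D-1-1/t)R.
\]
Fix $D$ large in terms of $C_1$ and $t$. Then \eqref{sizes} and \eqref{better} give $|\phi_V-\phi_W|\le C$ on the box $|x|\le\sqrt R$, $|r|\le R$, whose area is $4R^{3/2}$. By Proposition~\ref{prop:known}(d),
\[
 \|\phi_W(t)\|_{L^2}^2=\|W\|_{L^2}^2\le C\int e^{-2\delta u_+}(u+2DR)_+^{1/2}\,du\le CR^{3/2}.\qedhere
\]
\end{proof}

\subsection{Uniform integrability}

\begin{lemma}\label{lem:UI}
Fix $t_0>0$ and $\theta$, and for $V\in\mathcal V$ let $G=|\phi_V(t_0)|$. Then $\E e^{2I_G}\le C$, and $\E I_{G_{>k}}\to0$ as $k\to\infty$, uniformly in $V$.
\end{lemma}

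\begin{proof}
The function $G\one_{\{u\ge0\}}$ is at most $Ce^{-\delta u}\one_{\{u\ge0\}}$. By \eqref{expmoment}, the occupation of this majorant has exponential moments of every order. So it suffices to treat $G\one_{\{u<0\}}$, with the exponent $4$ in place of $2$.

For $j\ge0$ let $R=2^j$, let $G_j$ be the restriction of $G$ to $\{u<0,\ R\le\jb z<2R\}$, and put $g_j=\widetilde G_j$ and $I_j=I_{G_j}$. Where $u<0$ we have $s^2\le z+C$. So on the support of $G_j$ we have $z\ge-C$, $|s|+|y|\le C\sqrt R$ and $|u|\le CR$. Proposition~\ref{prop:meansquare} gives $\|g_j\|_{L^2}^2\le CR^{3/2}$. By \eqref{mean} and the decay of $\rho$,
\begin{equation}\label{meanj}
 \E I_j\le Ce^{-cR^{3/2}}.
\end{equation}
This gives the second claim.

Next we use $2g_j(Y)g_j(Y')\le g_j(Y)^2+g_j(Y')^2$ on the support, and Lemma~\ref{lem:K}:
\[
 \iint g_j(Y)K(Y,Y')^2g_j(Y')\,dY\,dY'\le C\|g_j\|_{L^2}^2R^{-1/4}\int_0^{C\sqrt R}\tau^{-3/4}d\tau\le CR^{11/8}.
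\]
By Proposition~\ref{prop:known}(c) and \eqref{product}, $\E e^{\lambda I_j}\le e^{C\lambda^2R^{11/8}}$ for $\lambda\ge1$.

Let $\lambda_j=4(j+1)(j+2)$. The inequality $e^a\le1+a^{1/2}e^a$ for $a\ge0$, together with \eqref{meanj}, gives
\[
 \E e^{\lambda_jI_j}\le1+(\lambda_j\E I_j)^{1/2}\bigl(\E e^{2\lambda_jI_j}\bigr)^{1/2}\le1+C\lambda_j^{1/2}e^{-cR^{3/2}/2+C\lambda_j^2R^{11/8}}\le C,
\]
because $11/8<3/2$. Since $\sum_j4/\lambda_j=1$, convexity gives
\[
 \E e^{4\sum_jI_j}\le\sum_j\frac4{\lambda_j}\E e^{\lambda_jI_j}\le C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:restart}]
We approximate as in \cite[Appendix~C.5]{QR}, with Lemma~\ref{lem:UI} in place of Fatou's lemma. After enlarging $M$, choose $V_k\in\mathcal V$ with $V_k\to V$ almost everywhere. By dominated convergence, $[V_k-V]_2\to0$ at every $\theta$. Hence $I_{V_k}\to I_V$ in $L^1$, and \eqref{expmoment} gives $Z_{V_k}\to Z_V$. By Theorem~\ref{thm:stability}, $\phi_{V_k}(t_0)\to\phi_V(t_0)$ pointwise and locally boundedly.

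The second claim of Lemma~\ref{lem:UI} now shows that $\E I_{|\phi_{V_k}(t_0)-\phi_V(t_0)|}\to0$. So $I_{\phi_{V_k}(t_0)}\to I_{\phi_V(t_0)}$ in probability. By the first claim, the variables $\exp\{-I_{\phi_{V_k}(t_0)}\}$ are bounded in $L^2$. With Proposition~\ref{prop:known}(d),
\[
 Z_{\phi_V(t_0)}(t,x,r)=\lim_kZ_{\phi_{V_k}(t_0)}(t,x,r)=\lim_kZ_{V_k}(t_0+t,x,r)=Z_V(t_0+t,x,r).\qedhere
\]
\end{proof}

\appendix

\section{Estimates for the kernels and the weights}\label{app}

By the Airy asymptotics \cite[\S9.7]{DLMF}, $\Ai(z)^2\le C\jb z^{-1/2}$, and the decreasing function $\rho$ satisfies
\begin{equation}\label{rho}
 c(1+z_-)^{1/2}e^{-2z_+^{3/2}}\le\rho(z)\le C(1+z_-)^{1/2}e^{-z_+^{3/2}}.
\end{equation}

\begin{proof}[Proof of Lemma~\ref{lem:K}]
Let $k_\tau(z)=\int_\R e^{-\tau|\lambda|}\Ai(z+\lambda)^2d\lambda$. Considering the cases $l\le\jb z/2$ and $l>\jb z/2$ gives
\[
 \int_{-l}^l\jb{z+\lambda}^{-1/2}d\lambda\le C\min\{l^{1/2},\,l\jb z^{-1/2}\}.
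\]
Integrating against $\tau e^{-\tau l}dl$, we get $k_\tau(z)\le C\min\{\tau^{-1/2},\tau^{-1}\jb z^{-1/2}\}$.

The Cauchy--Schwarz inequality gives $|K|^2\le k_\tau(z)k_\tau(z')$. Use the second bound for one factor and the first for the other. The unitarity of the Airy transform gives $\int K^2dz'\le k_{2\tau}(z)$. Here use the geometric mean of the two bounds.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:heat}]
Write $\Delta=(z_+^{3/2}-(z')_+^{3/2})_+$. We combine three bounds. First, $U\ge N$ gives
\[
 b_\tau(z,z')\le p_\tau(z-z')e^{-N\tau}.
\]

Second, $U\ge\vartheta z$ for $|\vartheta|\le1$. The integral of the Brownian bridge from $z$ to $z'$ is Gaussian, with mean $\tau(z+z')/2$ and variance $\tau^3/6$. Taking $\vartheta=\pm\min\{1,1/\tau\}$, with the sign of $z+z'$, gives
\[
 b_\tau(z,z')\le p_\tau(z-z')e^{-(\tau\wedge1)|z|+|z-z'|/2+\tau/12}.
\]

Third, we claim that
\begin{equation}\label{agmon}
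 b_\tau(z,z')\le2p_{2\tau}(z-z')e^{-\Delta/6}.
\end{equation}
This is clear if $\Delta=0$, since $p_\tau\le\sqrt2\,p_{2\tau}$. Otherwise $z>z'_+$. Put $d=z-\max\{z',z/2\}$, so that $\Delta\le3d\sqrt z$. The path must descend by $d$, and $U\ge z/2$ until it has done so. The time $\tau'$ of this descent has density $\psi_d(\tau')=(d/\tau')p_{\tau'}(d)$. Since $\tau'z/2+d^2/8\tau'\ge d\sqrt z/2$,
\[
 e^{-\tau'z/2}\psi_d(\tau')\le\sqrt2\,e^{-d\sqrt z/2}\psi_{d/\sqrt2}(\tau').
\]
Let $d'=z-d-z'\ge0$. By the strong Markov property,
\[
 b_\tau(z,z')\le\sqrt2\,e^{-d\sqrt z/2}\int_0^\tau\psi_{d/\sqrt2}(\tau')p_{\tau-\tau'}(d')\,d\tau'=\sqrt2\,e^{-d\sqrt z/2}p_\tau(d/\sqrt2+d').
\]
The last factor is at most $p_\tau((z-z')/\sqrt2)=\sqrt2\,p_{2\tau}(z-z')$, which proves \eqref{agmon}.

Now $w(Y')/w(Y)\le Ce^{\tau/2+|z-z'|/2+\Delta/20}$. Multiplying this by the geometric mean of the three bounds gives
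\[
 b_\tau(z,z')\frac{w(Y')}{w(Y)}\le Cp_{2\tau}(z-z')e^{|z-z'|+\tau-N\tau/3-(\tau\wedge1)|z|/3}.
\]
Finally, $p_{2\tau}(a)e^{|a|}\le\sqrt2\,p_{4\tau}(a)e^{4\tau}$, and $5-N/3\le-N/4$ for $N\ge60$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:weights}]
(a) The first inequality follows from \eqref{rho}. For the second, let $z^*$ be the coordinate $z$ of the same point $(y,u)$ with respect to $(10^4t,x,r)$. Then $z^*\le10^{-4/3}(z-s^2/2)$, so \eqref{rho} gives
\[
 \rho(z^*)\ge c\bigl(1+(s^2/2-z)_+\bigr)^{1/2}e^{-z_+^{3/2}/50}.
\]
Since $\Lambda^2\le C(1+(s^2/2-z)_+)(1+z_+)$, it follows that $\omega_1\le C\rho(z^*)$.

(b) Let $t\in[t_1,t_2]$ and $|x|,|r|\le L$, and put $L'=L+L^2/t_2$. Then
\[
 t^{1/3}z\ge\zeta:=y^2/2t_2-L'-u.
\]
By monotonicity and \eqref{rho}, $\rho(z)\le\rho(t^{-1/3}\zeta)\le C\rho((2t_2)^{-1/3}\zeta)$. So we can take $\theta'=(2t_2,0,-L')$.

(c) Both $s^2$ and $|z|$ are at most $\xi_++z_+$, which gives the bound on $\Lambda$. Since $z_+\ge\xi_-$, the integrand is at most
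\[
 C_n(1+\xi_+)^{n/2}e^{-\xi_-^{3/2}/100}\,\jb z^{-1/2}e^{-z_+}.
\]
The integral of $\jb z^{-1/2}e^{-z_+}$ over $\{s^2<\xi\}$ is at most $\int(\xi-s^2)^{-1/2}ds=\pi$. On the complement $z\ge(|s|-\xi_+^{1/2})^2$, so the integral there is at most $\sqrt\pi$.
\end{proof}

\end{document}
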